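\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:existence}}
\newtheorem*{introB}{Theorem \ref{thm:plane}}
\newtheorem*{introC}{Theorem \ref{thm:canonical}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
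\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Small Seshadri Constants in a Bounded Family]
{Existence of Arbitrarily Small Seshadri Constants in a Bounded Family of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Seshadri constants of ample line bundles on a smooth complex projective surface cannot be bounded below by a positive number depending only on the deformation type of the surface. For every odd $m$, the value $1/m$ occurs on a blow-up of the plane in $17$ points, some of them infinitely near. Arbitrarily small values also occur on the fibres of one smooth family of surfaces with ample canonical bundle. In particular there is no bound in terms of $K^2$, which settles a question of Szemberg. The curves responsible have negative self-intersection and an ordinary $m$-fold point. They are obtained from the $2$-torsion curve of one rational elliptic surface by coverings of degree $m^2$ which do not raise the Picard number.
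\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{General Assumptions and Notations.}
The ground field is $\C$. A \emph{surface} is irreducible, normal and projective, and a \emph{curve} on it is reduced. We write $K_X$ for the canonical class of a smooth surface $X$, $e(\cdot)$ for the topological Euler number, and $\equiv$ for numerical equivalence. The group of $k$-th roots of unity is $\mu_k$. If $\Delta$ is a disc, then $\Delta^*$ is the disc without its centre.

Our surfaces have at most quotient singularities. Every Weil divisor on such a surface $S$ is $\Q$-Cartier, so intersection numbers are defined and rational. We denote by $N(S)$ the space of $\Q$-divisors modulo $\equiv$, and by $\rho(S)$ its dimension. A resolution of $S$ with $k$ exceptional curves has Picard number $\rho(S)+k$.

A \emph{blow-up in $r$ points} is a composition of $r$ point blow-ups. Infinitely near points are allowed unless the points are called distinct.

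For an ample divisor $L$ on a smooth surface $X$ and a point $x\in X$, the \emph{Seshadri constant} is
\[
 \eps(L,x)=\inf_{C\ni x}\frac{L.C}{\mult_x(C)}.
\]
Here $C$ may run through the irreducible curves or, with the same result, through all effective divisors containing $x$. We set
\[
 \eps(X)=\inf\{\eps(L,x)\mid L\text{ an ample integral divisor},\ x\in X\}.
\]

\medskip
Ein and Lazarsfeld proved that, for given $L$, one has $\eps(L,x)\ge1$ outside a countable set of points \cite{EL93}. This paper concerns the remaining points. Demailly asked whether $\eps(X)$ is positive, and whether it can be bounded below by geometric invariants of $X$ (cf.~\cite{Dem92} Question 6.9). For surfaces of Picard number one Szemberg found such a bound: $\eps(X)\ge 1/(1+\sqrt[4]{K_X^2})$ if $X$ is of general type, and $\eps(X)\ge1$ otherwise \cite{Sze08}. At the end of that paper he asks whether there is any (minimal) polarised surface with
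\begin{equation}\label{eq:szemberg}
 \eps(L,x)<\frac{1}{2+\sqrt[4]{|K_X^2|}}
\end{equation}
at some point.

The first arbitrarily small Seshadri constants are due to Miranda (cf.~\cite{EL93} Section 3). He blows up the base points of a pencil of plane curves, one of which has a point of high multiplicity. Bauer \cite{Bau99} extended the construction to surfaces of Picard number one in place of $\PP^2$, and Hanumanthu and Parameswaran \cite{HP26} to all surfaces. In these examples the number of blown up points grows without bound as the Seshadri constant tends to zero, so they leave room for a bound in terms of $K_X^2$ or of the topology of $X$. Such a bound does exist in a family of \emph{polarised} surfaces, by a theorem of Oguiso \cite{Ogu02}.

We show that no bound exists once the polarisation may vary, even if the surfaces stay in one smooth family. Our main results are the following three theorems, together with Corollaries \ref{cor:arbitrary} and \ref{cor:nobound}.

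\begin{introA}
Let $m\ge3$ be odd. There are a blow-up $X$ of $\PP^2$ in $17$ points and irreducible curves $C,R\subset X$ such that $C^2<0$, $C.R=1$, and $C$ has an ordinary singular point of multiplicity $m$.
\end{introA}

\begin{introB}
Let $m\ge3$ be odd and $r\ge17$. There are a blow-up $X$ of $\PP^2$ in $r$ points, an ample divisor $L$ on $X$ and a point $x\in X$ with
\[
 \eps(L,x)=\frac1m .
\]
If $r\ge49$, the $r$ points may be chosen distinct.
\end{introB}

\begin{introC}
There is a smooth projective morphism $\cZ\to U$ onto a smooth irreducible variety whose fibres $Z_u$ are surfaces with ample canonical bundle, and for which
\[
 \inf_{u\in U}\eps(Z_u)=0 .
\]
\end{introC}

Thus \eqref{eq:szemberg} does occur on minimal surfaces, and it still occurs if its right-hand side is replaced by any positive function of the deformation type. Our surfaces depend on $m$. Whether $\eps(X)$ can vanish for a single complex surface is not decided here.

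The curves $C$ are preimages of one negative curve under finite maps of growing degree. In positive characteristic the Frobenius morphism is a well-known source of very negative curves (see e.g.~\cite{CvDdB22}), whereas endomorphisms of a complex surface cannot serve this purpose \cite{BHK13}. We use multiplication by $m$ on an elliptic fibration. This map is not defined at the nodes of a singular fibre. After a suitable twist, however, it becomes finite, and at every node it takes the form $(u,v)\mapsto(u^m,v^m)$. A smooth branch through a node then pulls back to an ordinary $m$-fold point. The tools are classical: the twists are the $m$-coverings of descent theory \cite{Cas62}, and the twisted fibrations are Halphen surfaces (cf.~\cite{CD89} Chapter V).

Section \ref{sec:ample} passes from negative curves to Seshadri constants. Section \ref{sec:elliptic} describes the elliptic surface from which we start, and Section \ref{sec:existence} constructs its coverings and proves Theorem \ref{thm:existence}. In Section \ref{sec:examples} we treat blow-ups of the plane, blow-ups of an arbitrary surface, and surfaces with ample canonical bundle. The standard results which we quote are stated in the appendix.

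\section{The Ampleness Lemma}\label{sec:ample}

\begin{definition}
An irreducible curve $C$ on a smooth surface $X$ is called an \emph{$m$-curve at $x$} if $C^2<0$, $\mult_x(C)=m$, and $C.R=1$ for some integral divisor $R$ on $X$.
\end{definition}

The next lemma is Miranda's argument, with a negative curve in the place of a fibre.

\begin{lemma}\label{lem:ample}
If $C\subset X$ is an $m$-curve at $x$, $m\geq 1$, then there is an ample divisor $L$ on $X$ with $L.C=1$ and $\eps(L,x)=1/m$.
\end{lemma}

\begin{proof}
Put $c=-C^2\ge1$, and choose a very ample divisor $H$ such that $H+R$ is very ample. Then $H'=cH+R$ is very ample as well. Set
\[
 L=H'+(H.C)\,C .
\]
We have $L.C=c\,H.C+1-c\,H.C=1$. Every irreducible curve $B\ne C$ satisfies
\[
 L.B\ \ge\ H'.B\ \ge\ \max\{1,\mult_x(B)\}.
\]
Finally, $L^2=L.H'+H.C>0$. So $L$ is ample by the Nakai--Moishezon criterion, and $C$ computes $\eps(L,x)$.
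\end{proof}

\begin{lemma}\label{lem:cover}
In the situation of Lemma \ref{lem:ample}, let $h:Z\to X$ be a finite morphism of degree $d$ from a smooth surface, and let $z\in h^{-1}(x)$. Then $h^*L$ is ample and $\eps(h^*L,z)\le d/m$.
\end{lemma}

\begin{proof}
Finite pull-back preserves ampleness. The effective divisor $h^*C$ has multiplicity at least $m$ at $z$, and $h^*L.h^*C=d$.
\end{proof}

\section{The Elliptic Surface}\label{sec:elliptic}

We fix the polynomials $\varphi=t^2+5t+40$ and $\psi=t^2+4t+24$. They satisfy the identity
\begin{equation}\label{eq:klein}
 t^3\varphi-1728=(t-3)\psi^2,
\end{equation}
which is known from Klein's quintic resolvent of the icosahedral equation \cite{Kle84} and is checked by expanding. Let $t_1,t_2$ be the two roots of $\varphi$, let $t_3=3$, and set
\[
 (k_1,k_2,k_3)=(6,6,4),\qquad P^\circ=\PP^1\setminus\{t_1,t_2,t_3,\infty\}.
\]
We choose small disjoint discs $\Delta_1,\Delta_2,\Delta_3,\Delta_\infty$ around these four points.

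\begin{proposition}\label{prop:S}
There is a surface $S$ with an elliptic fibration $f:S\to\PP^1$ and a zero section such that the following hold.
\begin{enumerate}
\item[(a)] The map $f$ is smooth over $P^\circ$. Over $\Delta_\infty$ the surface $S$ is smooth, and $f^{-1}(\infty)$ is of type $I_5$.
\item[(b)] For $i=1,2,3$ we have $f^{-1}(\Delta_i)=\cE_i/\mu_{k_i}$. Here $\cE_i$ is a smooth family of elliptic curves over a disc with coordinate $s$, where $s^{k_i}=t-t_i$. An element $\zeta\in\mu_{k_i}$ respects the group law, multiplies $s$ by $\zeta$, and acts on the central fibre as complex multiplication by $\zeta$.
\item[(c)] The minimal resolution $\widetilde S\to S$ has nine exceptional curves. The surface $\widetilde S$ arises from a relatively minimal fibration with singular fibres $II$, $II$, $III$, $I_5$ by eight blow-ups over $t_1,t_2,t_3$. Moreover, $\rho(S)=9$.
\item[(d)] The closure $\Gamma\subset S$ of the set of points of order two in the smooth fibres is irreducible, and $\Gamma^2=-\frac14$. At one node of $f^{-1}(\infty)$ it has the equation $u=v$ in the coordinates of Fact \ref{fact:tate}.
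\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1} \emph{A Weierstrass equation.}

Let $J\to\PP^1$ be the relatively minimal model of
\[
 y^2=x^3+ax+b,\qquad a=-3t(t-3)\varphi,\qquad b=2(t-3)^2\varphi\psi .
\]
By \eqref{eq:klein},
\[
 4a^3+27b^2=-108\cdot1728\,(t-3)^3\varphi^2 .
\]
The orders of $a$, $b$ and $4a^3+27b^2$ are $(1,1,2)$ at $t_1$ and $t_2$, and $(1,2,3)$ at $t_3$. The degrees are $4$, $6$ and $7$, so as sections of $\cO(4)$, $\cO(6)$ and $\cO(12)$ they have orders $(0,0,5)$ at $\infty$. Hence the singular fibres are of types $II$, $II$, $III$ and $I_5$ (cf.~\cite{Sil94} IV.9). Their Euler numbers $2,2,3,5$ add up to $12$, and Lemma \ref{lem:halphen} gives $\rho(J)=10$.

\step{Step 2} \emph{Construction of $S$, and proof of (a) and (b).}

Near $t_i$ substitute $t-t_i=s^{k_i}$, $x=s^2\xi$ and $y=s^3\eta$. This gives the family
\[
 \cE_i:\quad \eta^2=\xi^3+s^{-4}a\,\xi+s^{-6}b .
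\]
Both coefficients are holomorphic in $s$, and exactly one of them vanishes at $s=0$. So $\cE_i$ is a smooth family. The group $\mu_{k_i}$ acts by
\begin{equation}\label{eq:action}
 (s,\xi,\eta)\longmapsto(\zeta s,\zeta^{-2}\xi,\zeta^{-3}\eta),
\end{equation}
and this multiplies $d\xi/\eta$ by $\zeta$.

Let $B\to\PP^1$ be the cyclic covering with group $\mu_{12}$ given by the twelfth root of $t^9(t-3)\varphi$. It is totally ramified over $t_1,t_2,t_3$, and its only other branch point is $0$, where $J$ has a smooth fibre. Let $J'\to B$ be the relatively minimal model of the pull-back of $J$. Away from the $t_i$ it equals $J\times_{\PP^1}B$. Over $\Delta_i$ it is the pull-back of $\cE_i$ under $s=\sigma^{12/k_i}$, where $\sigma^{12}=t-t_i$. Thus the singular fibres of $J'$ are twelve fibres of type $I_5$.

The action of $\mu_{12}$ extends to $J'$, because the relatively minimal model is unique. We set $S=J'/\mu_{12}$. This is a normal projective surface. It agrees with $J$ away from the $t_i$, and with $\cE_i/\mu_{k_i}$ over $\Delta_i$.

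\step{Step 3} \emph{Proof of (c).}

The group $\mu_{k_i}$ has three non-free orbits on $\cE_i$, all on the central fibre. The stabilisers have orders $6,3,2$ if $k_i=6$, and $4,4,2$ if $k_i=4$. By (b), a stabiliser $\mu_k$ acts by scalars in suitable local coordinates. The corresponding singular point of $S$ is therefore resolved by a single smooth rational curve, of self-intersection $-k$. This accounts for nine exceptional curves.

The fibre of $\widetilde S$ over $t_i$ is a tree of four rational curves, so its Euler number is $5$. The morphism $\widetilde S\to J$ to the relatively minimal model thus consists of $(5-2)+(5-2)+(5-3)=8$ blow-ups. Hence $\rho(\widetilde S)=18$ and $\rho(S)=9$.

\step{Step 4} \emph{Proof of (d).}

The polynomial $x^3+ax+b$ is an Eisenstein polynomial at $t_1$, so $\Gamma$ is irreducible.

In the notation of Fact \ref{fact:tate}, the points of order two over $\Delta_\infty^*$ are given by $z=-1$ and by $z^2=w^5$. The first equation defines a section over $\Delta_\infty$. In the chart $z=w^2u$, $w=uv$, the second one becomes $u=v$. This is a smooth branch through a node, of degree two over $\Delta_\infty$ and disjoint from the section.

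Let $\Gamma'\subset J'$ be the preimage of $\Gamma$. By what we have just seen, $\Gamma'$ is smooth, and $\Gamma'\to B$ has degree three and twelve simple ramification points. With $g=g(B)$, the formulae of adjunction and of Hurwitz give
\[
 \Gamma'^2+K_{J'}.\Gamma'=-e(\Gamma')=3(2g-2)+12 .
\]
By Fact \ref{fact:canonical} we have $\chi(\cO_{J'})=5$ and $K_{J'}.\Gamma'=3(2g-2+5)$. Thus $\Gamma'^2=-3$. The map $J'\to S$ is finite of degree $12$ and unramified over the generic point of $\Gamma$. So $\Gamma'$ is the pull-back of $\Gamma$, and $\Gamma^2=-\frac3{12}$.
\end{proof}

\section{Existence Theorem for Negative Curves with an Ordinary Multiple Point}\label{sec:existence}

\begin{theorem}[Existence]\label{thm:existence}
Let $m\ge3$ be odd. There are a blow-up $X$ of $\PP^2$ in $17$ points and irreducible curves $C,R\subset X$ such that $C^2<0$, $C.R=1$, and $C$ has an ordinary singular point of multiplicity $m$.
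\end{theorem}

\noindent\textbf{Idea of the proof.}
We define a finite covering $\pi:Y\to S$ of degree $m^2$ by its monodromy (Step 1). Over the $\Delta_i$ it is multiplication by $m$, so $Y$ and $S$ have the same singularities (Step 2). Over $\infty$ it turns the fibre $I_5$ into a multiple fibre with five components (Step 3). Consequently $Y$ is rational and $\rho(Y)=\rho(S)$ (Step 4). This forces the preimage of the negative curve $\Gamma$ to be irreducible (Step 5). Its strict transform on the resolution of $Y$ is the curve $C$ (Step 6).

\begin{proof}
\step{Step 1} \emph{Construction of $\pi:Y\to S$.}

The open set $S^\circ=f^{-1}(P^\circ)$ is a torus bundle with a section over $P^\circ$. Therefore
\[
 \pi_1(S^\circ)=\Lambda\rtimes\Pi ,
\]
where $\Lambda\cong\Z^2$ is the fundamental group of a fibre, and $\Pi=\pi_1(P^\circ)$ is embedded by the zero section. The group $\Pi$ is free on simple loops $\gamma_1,\gamma_2,\gamma_3$ around $t_1,t_2,t_3$. We choose them so that $\gamma_\infty=\gamma_1\gamma_2\gamma_3$ is a simple loop around $\infty$.

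Let $A_i$ be the automorphism of $\Lambda$ given by conjugation with $\gamma_i$. By Proposition \ref{prop:S} (b), for $i=1,2,3$ its eigenvalues are the two primitive $k_i$-th roots of unity. Hence
\begin{equation}\label{eq:det}
 \det(1-A_1)=\det(1-A_2)=1,\qquad \det(1-A_3)=2 .
\end{equation}
By Fact \ref{fact:tate} there is a basis $e_1,e_2$ of $\Lambda$, with $e_1$ the class of the circle $|z|=1$, such that
\[
 A_\infty e_1=e_1,\qquad A_\infty e_2=e_2+\nu e_1,\qquad \nu=\pm5 .
\]

On the set $V=\Lambda/m\Lambda$ let $\Lambda$ act by translations, and let $\Pi$ act by
\[
 \gamma_1\cdot\lambda=A_1\lambda+e_2,\qquad
 \gamma_2\cdot\lambda=A_2\lambda,\qquad
 \gamma_3\cdot\lambda=A_3\lambda .
\]
Since $\Pi$ is free and $\gamma_i$ has linear part $A_i$, this defines an action of $\Lambda\rtimes\Pi$. It satisfies
\begin{equation}\label{eq:infty}
 \gamma_\infty\cdot\lambda=A_\infty\lambda+e_2 .
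\end{equation}
The action determines an unramified covering of $S^\circ$ of degree $m^2$. As $\Lambda$ is transitive on $V$, the preimage of each fibre is connected, hence a smooth curve of genus one. By Fact \ref{fact:extension} the covering extends to a finite morphism $\pi:Y\to S$ from a normal projective surface. We regard $Y$ as fibred over $\PP^1$ by $f\circ\pi$.

\step{Step 2} \emph{For $i=1,2,3$, the part of $Y$ over $\Delta_i$ is isomorphic to $\cE_i/\mu_{k_i}$, in such a way that $\pi$ is induced by multiplication by $m$ on $\cE_i$.}

The fundamental group of $f^{-1}(\Delta_i^*)$ is $\Lambda\rtimes\langle\gamma_i\rangle$. Since $m$ is odd, \eqref{eq:det} shows that $1-A_i$ is invertible on $V$. So $\gamma_i$ has a fixed point in $V$, and the stabiliser of this point is $m\Lambda\rtimes\langle\gamma_i\rangle$.

The same subgroup belongs to the covering of $f^{-1}(\Delta_i^*)$ by itself which is given by multiplication by $m$. On $\cE_i$ this multiplication is finite and commutes with $\mu_{k_i}$, so it induces a finite map of the normal space $\cE_i/\mu_{k_i}$ to itself. The claim now follows from the uniqueness in Fact \ref{fact:extension}.

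\step{Step 3} \emph{Over $\Delta_\infty$ the surface $Y$ is smooth, and its fibre over $\infty$ is $m$ times a cycle of five smooth rational curves. Above each node of $f^{-1}(\infty)$ there is exactly one point, at which $\pi$ has the form}
\begin{equation}\label{eq:node}
 (\bar u,\bar v)\longmapsto(u,v)=(\bar u^m,\bar v^m).
\end{equation}

Take a small bidisc around a node, with coordinates $u,v$ as in Fact \ref{fact:tate}, and let $\Omega$ be the complement of $\{uv=0\}$ in it. The inclusion of $\Omega$ in $S^\circ$ factors through the map
\[
 \Omega\longrightarrow\C^*\times\Delta_\infty^*,\qquad (u,v)\longmapsto(z,w)=(u^{j+1}v^j,\,uv).
\]
Its matrix of exponents has determinant one, so it induces an isomorphism of fundamental groups. Up to conjugation, $\pi_1(\Omega)\cong\Z^2$ is thus identified with the subgroup generated by $e_1$ and $\gamma_\infty$.

Write the elements of $V$ as pairs $(\alpha,\beta)$ with respect to $e_1,e_2$. By \eqref{eq:infty},
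\[
 e_1\cdot(\alpha,\beta)=(\alpha+1,\beta),\qquad
 \gamma_\infty^{\,l}\cdot(\alpha,\beta)=\Big(\alpha+\nu l\beta+\nu\,\tfrac{l(l-1)}2,\ \beta+l\Big).
\]
Hence $\pi_1(\Omega)$ is transitive on $V$. Because $m$ is odd, $m\,\pi_1(\Omega)$ acts trivially. This subgroup has index $m^2=\#V$, so it is the stabiliser of every point. The covering of $\Omega$ is therefore given by \eqref{eq:node}, and by Fact \ref{fact:extension} so is its extension to the bidisc.

Near any other point of $f^{-1}(\infty)$, the branch locus is the smooth curve $w=0$. There each local component of the covering is obtained by taking a root of $w$, so both $Y$ and its reduced fibre are smooth.

Let $\Theta$ be a component of $f^{-1}(\infty)$. Every component of $\pi^{-1}(\Theta)$ maps onto $\Theta$, and so contains the points above the two nodes on $\Theta$. By \eqref{eq:node}, the curve $\pi^{-1}(\Theta)$ has just one branch at these points. It is thus smooth and irreducible. It is rational, since it covers $\Theta\cong\PP^1$ with only two branch points. Finally, $w=(\bar u\bar v)^m$ shows that its multiplicity in the fibre is $m$.

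\step{Step 4} \emph{The minimal resolution $X$ of $Y$ is a blow-up of $\PP^2$ in $17$ points, and $\rho(Y)=\rho(S)$.}

All singular points of $Y$ lie over $t_1,t_2,t_3$. By Step 2, the surfaces $X$ and $\widetilde S$ are isomorphic over each of $\Delta_1,\Delta_2,\Delta_3$. So by Proposition \ref{prop:S} (c) the map $X\to Y$ has nine exceptional curves, and eight blow-downs lead from $X$ to an elliptic fibration $W\to\PP^1$ with fibres $II$, $II$, $III$ over the $t_i$. By Step 3 the fibre over $\infty$ has type ${}_mI_5$. All other fibres are smooth and reduced.

Thus $W$ is relatively minimal, it has exactly one multiple fibre, and $e(W)=2+2+3+5=12$. By Lemma \ref{lem:halphen} it is a blow-up of $\PP^2$ in nine points. It follows that $X$ is a blow-up of $\PP^2$ in $17$ points, and $\rho(Y)=18-9=\rho(S)$.

\step{Step 5} \emph{The curve $D=\pi^{-1}(\Gamma)$ is irreducible, and $D^2=-m^2/4$.}

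The finite map $\pi$ is unramified over the generic point of $\Gamma$. Hence $D=\pi^*\Gamma$ and $D^2=m^2\,\Gamma^2=-m^2/4$.

The map $\pi^*:N(S)\to N(Y)$ multiplies the intersection form by $m^2$. So it is injective, and by Step 4 it is bijective. Let $D_1$ be an irreducible component of $D$, and write $D_1\equiv\pi^*\delta$ with $\delta\in N(S)$. Then $m^2\delta\equiv\pi_*D_1$ is a positive multiple of $\Gamma$. Every component of $D$ is thus numerically a positive multiple of $D$. Two different components would have negative intersection number, which is impossible.

\step{Step 6} \emph{The curves $C$ and $R$.}

Let $C\subset X$ be the strict transform of $D$. It is irreducible. As the intersection form is negative definite on the exceptional curves of $X\to Y$, we have $C^2\le D^2<0$.

Let $x$ be the point above the node at which $\Gamma$ has the equation $u=v$. It is a smooth point of $Y$, so we may view it as a point of $X$. By \eqref{eq:node}, the equation of $C$ at $x$ is
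\[
 \bar u^m=\bar v^m .
\]
This is an ordinary singular point of multiplicity $m$.

It remains to find $R$. By Step 2, the preimage of $D$ in $\cE_1$ consists of the points $p$ for which $mp$ has order two. It is a disjoint union of sections. Since $m$ is odd, the three sections of order two are among them. Let $p_0$ be a point of order two on the central fibre. Then $(s,\eta)$ are local coordinates at $p_0$, and the preimage of $D$ is given there by $\eta=0$.

The stabiliser of $p_0$ in $\mu_6$ is $\{\pm1\}$, and by \eqref{eq:action} it acts as $(s,\eta)\mapsto(-s,-\eta)$. So the image of $p_0$ is an ordinary double point of $Y$. Let $R\subset X$ be the exceptional curve above it. In the chart of $X$ with coordinates $s^2$ and $\eta/s$, the curves $R$ and $C$ are the two coordinate axes. The only point of $R$ outside this chart corresponds to the direction $s=0$ and does not lie on $C$. Hence $C.R=1$.
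\end{proof}

\begin{remark}
The self-intersection of $C$ tends to $-\infty$ with $m$. This does not contradict the Bounded Negativity Conjecture (cf.~\cite{BHK13}), which concerns one surface at a time. Nor would it suffice for our purpose, since a curve which is smooth at $x$ has $L.C/\mult_x(C)\ge1$, however negative it is. What we need is the $m$-fold point, together with the relation $C.R=1$, which prevents the class of $C$ from being divisible.
\end{remark}

\section{Examples}\label{sec:examples}

We now combine Theorem \ref{thm:existence} with the two lemmas of Section \ref{sec:ample}.

\subsection{Blow-Ups of the Plane}

\begin{theorem}\label{thm:plane}
Let $m\ge3$ be odd and $r\ge17$. There are a blow-up $X$ of $\PP^2$ in $r$ points, an ample divisor $L$ on $X$ and a point $x\in X$ with
\[
 \eps(L,x)=\frac1m .
\]
If $r\ge49$, the $r$ points may be chosen distinct.
\end{theorem}

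\begin{proof}
Theorem \ref{thm:existence} provides an $m$-curve on a blow-up in $17$ points. An $m$-curve remains one if we blow up a point which does not lie on it. So the first claim follows from Lemma \ref{lem:ample}.

For the second claim we use quadratic transformations in the classical way. Suppose that $X\to\PP^2$ has centres infinitely near to a centre $p\in\PP^2$. Choose general points $p',p''\in\PP^2$, and let $X'$ be the blow-up of $X$ in them. Then $X'$ still carries an $m$-curve, and it dominates the blow-up $Q$ of $\PP^2$ in $p,p',p''$. By generality, no centre of $X'\to Q$ lies over the strict transforms of the three lines joining these points. Contracting these three curves gives a new morphism $X'\to Q\to\PP^2$.

The three new centres are proper points of the plane. So are the centres which lay in the first neighbourhood of $p$, and those other than $p$ which were proper before. We have therefore added two points and lowered the number of non-proper centres. At the start this number is at most $16$, so we reach distinct points with $r\le17+2\cdot16=49$. Blowing up further general points gives every larger $r$.
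\end{proof}

\begin{remark}
For $r\le9$ one always has $\eps(X)\ge\frac12$, by the following standard argument. There is an effective divisor $G\in|-K_X|$. Let $L$ be ample and let $B$ be an irreducible curve with $n=\mult_x(B)$. If $n\le2$, then $L.B\ge n/2$. If $n\ge3$, then $h^0(K_X+B)=p_a(B)\ge3$, so $B$ is not a component of $G$, and $K_X.B\le0$. The Hodge Index Theorem and adjunction now give
\[
 (L.B)^2\ge B^2\ge n(n-1)-2\ge(n-1)^2 .
\]
Hence the least $r$ for which no uniform bound exists lies between $10$ and $17$.
\end{remark}

\subsection{Blow-Ups of an Arbitrary Surface}

The surfaces of \cite{Bau99} and \cite{HP26} can be replaced by blow-ups in a fixed number of points.

\begin{corollary}\label{cor:arbitrary}
For every smooth surface $\Sigma$ there is an integer $r$ with the following property. For each $\delta>0$, some blow-up $\Sigma'$ of $\Sigma$ in $r$ distinct points satisfies $\eps(\Sigma')<\delta$.
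\end{corollary}

\begin{proof}
Fix a finite morphism $\Sigma\to\PP^2$, say of degree $d$, and set $r=49d$. Let $X\to\PP^2$ be a blow-up in $49$ distinct points which carries an $m$-curve. After a projective transformation, none of these points lies on the branch locus of $\Sigma\to\PP^2$. Then $\Sigma'=\Sigma\times_{\PP^2}X$ is the blow-up of $\Sigma$ in their $r$ preimages, and it is finite of degree $d$ over $X$. Lemma \ref{lem:cover} gives $\eps(\Sigma')\le d/m$.
\end{proof}

\subsection{Surfaces with Ample Canonical Bundle}

\begin{theorem}\label{thm:canonical}
There is a smooth projective morphism $\cZ\to U$ onto a smooth irreducible variety whose fibres $Z_u$ are surfaces with ample canonical bundle, and for which
\[
 \inf_{u\in U}\eps(Z_u)=0 .
\]
\end{theorem}

\begin{proof}
Let $T_0$ be a point and $\cX_0=\PP^2$. Given $\cX_r\to T_r$, set $T_{r+1}=\cX_r$, and let $\cX_{r+1}$ be the blow-up of $\cX_r\times_{T_r}\cX_r$ along the diagonal, mapped to $T_{r+1}$ by the first projection. Write $\cX\to T$ for the family obtained at $r=17$. It is a smooth morphism of smooth irreducible projective varieties, and its fibres $X_\tau$ are precisely the blow-ups of $\PP^2$ in $17$ points.

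Choose a very ample divisor $H$ on $\cX$ such that $K_{\cX/T}+H$ is ample. Let
\[
 U\subset T\times H^0\big(\cX,\cO_{\cX}(2H)\big)
\]
be the open set of pairs $u=(\tau,\sigma)$ for which $\sigma$ cuts out a smooth curve on $X_\tau$. It is smooth and irreducible, and by Bertini's Theorem it maps onto $T$.

Taking the square root of $\sigma$ in $\cO_{\cX}(H)$ defines a smooth projective family $\cZ\to U$. Its fibre over $u$ is the double covering $h:Z_u\to X_\tau$ branched along $\{\sigma=0\}$. The divisor $K_{Z_u}=h^*(K_{X_\tau}+H)$ is ample. For every odd $m\ge3$ some $X_\tau$ carries an $m$-curve, and Lemma \ref{lem:cover} gives $\eps(Z_u)\le2/m$ for all $u$ above this $\tau$.
\end{proof}

\begin{corollary}\label{cor:nobound}
On minimal surfaces of general type, $\eps(X)$ has no positive lower bound which depends only on $K_X^2$, on the Chern numbers, on the diffeomorphism type, or on the deformation type of $X$. In particular, there are minimal polarised surfaces which satisfy \eqref{eq:szemberg}.
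\end{corollary}

\begin{proof}
The surfaces $Z_u$ are minimal and of general type, and all these invariants are constant in the family $\cZ\to U$.
\end{proof}

\appendix

\section{Elliptic Fibrations}

The following two results are due to Kodaira (cf.~\cite{BHPV04} V.7--V.12).

\begin{fact}\label{fact:tate}
Let $f$ be a relatively minimal elliptic fibration with a zero section and a fibre of type $I_n$, $n\ge1$. There is a coordinate $w$ on a small disc $\Delta$ around the corresponding point of the base such that, as a family of groups,
\[
 f^{-1}(\Delta^*)=(\C^*\times\Delta^*)\big/\big((z,w)\sim(w^nz,w)\big).
\]
The surface $f^{-1}(\Delta)$ is covered by $n$ charts, indexed by $j=0,\dots,n-1$, with coordinates $(u,v)$ satisfying
\[
 z=w^ju,\qquad w=uv .
\]
The nodes of the singular fibre are the origins of these charts.
\end{fact}

\begin{fact}\label{fact:canonical}
Let $W\to B$ be a relatively minimal elliptic fibration of a smooth surface, not necessarily with a section. Let $F$ be a general fibre, and let $m_iE_i$ be the multiple fibres. Then
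\[
 K_W\equiv\big(2g(B)-2+\chi(\cO_W)\big)F+\sum_i(m_i-1)E_i ,
\]
and $12\chi(\cO_W)=e(W)$ is the sum of the Euler numbers of the singular fibres.
\end{fact}

The next lemma is the classical description of Halphen surfaces (cf.~\cite{CD89} Chapter V). We include its short proof.

\begin{lemma}\label{lem:halphen}
Let $W\to\PP^1$ be a relatively minimal elliptic fibration of a smooth surface, with $e(W)=12$ and at most one multiple fibre. Then $W$ is a blow-up of $\PP^2$ in nine points.
\end{lemma}

\begin{proof}
Let $mE$ be the multiple fibre, or put $m=1$ and $E=F$ if there is none. Fact \ref{fact:canonical} gives $\chi(\cO_W)=1$ and $K_W\equiv-F+(m-1)E\equiv-\frac1mF$. So all plurigenera vanish, and $h^1(\cO_W)=0$. By Castelnuovo's criterion $W$ is rational, and $\rho(W)=e(W)-2=10$.

Since $-K_W$ is nef, no smooth rational curve on $W$ has self-intersection less than $-2$. Hence $W$ has a birational morphism to $\PP^2$, $\mathbb F_0$ or $\mathbb F_2$. In the last two cases this morphism factors through the blow-up of a point, which for $\mathbb F_2$ lies off the negative section. Such a blow-up has a birational morphism to $\PP^2$.
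\end{proof}

\section{Extension of Coverings}

The following is the theorem of Grauert and Remmert, combined with GAGA (cf.~\cite{SGA1} Expos\'e XII, Sections 4 and 5).

\begin{fact}\label{fact:extension}
Let $S$ be a normal complex space, and let $S^\circ$ be the complement of a nowhere dense closed analytic subset. Every finite unramified covering $Y^\circ\to S^\circ$ extends to a finite map $Y\to S$, where $Y$ is normal and contains $Y^\circ$ as a dense open subset. The extension is unique up to isomorphism over $S$. If $S$ is projective, then so is $Y$.
\end{fact}

\end{document}
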